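\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\AOracle}{\widetilde{\mathcal O}}
\newcommand{\Update}{\textnormal{\textsc{Update}}}
\newcommand{\Round}{\textnormal{\textsc{Round}}}
\newcommand{\Alg}{\textnormal{\textsc{Alg-Gap}}\xspace}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{A Short Analysis of Ascending-Price Algorithms\\ for Unknown Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
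\maketitle

\begin{abstract}
Bei, Garg and Hoefer proved that in exchange markets with the weak gross substitutes (WGS) property, an ascending-price algorithm finds a $(1+\eps)$-approximate equilibrium from approximate aggregate demand queries, in time polynomial in the market parameters and $\log(1/\eps)$. We give a short proof of this theorem, with oracle errors and bit lengths included. In place of the squared norm of the surplus vector, we track the sums of its $k$ largest entries. One linear inequality then covers every round. For $m$ goods and equilibrium prices in $[1,2^{D_1}]$, the bound on the number of rounds improves from $O(m^7D_1\log m+m^3\log(1/\eps))$ to $O(m^4D_1+m^3\log(1/\eps))$.

We also deduce their second result, exact equilibria for spending constraint utilities, by running the same algorithm on an averaged demand function. This needs neither a special tie-breaking rule nor access to the utilities.
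\end{abstract}

\section{Introduction}

A natural way to look for a market equilibrium is to start from low prices and raise those of overdemanded goods. Bei, Garg and Hoefer~\cite{BGH} showed that this can be done in polynomial time in WGS exchange markets. Their algorithm works even if the market is \emph{unknown}, meaning that one can only post prices and observe the approximate total demand. In each round it sorts the goods by surplus, picks a wide gap in the sorted list, and scales up the prices above the gap until the gap closes.

The algorithm is short, but its analysis is not. Progress is measured by the squared Euclidean norm of the surplus vector. Rounds with small and large scaling factors are counted separately, and the small rounds are split into two further cases. Each case needs a quadratic estimate, through which the oracle errors must be carried.

We observe that a round does something that is easier to measure. Up to the scaling factor, it moves surplus from goods that have more to goods that have less. Such a transfer cannot increase the sum of the $k$ largest surpluses for any $k$. For the $k$ at which the list was cut, the sum drops by at least half the gap. Adding over $k$ gives geometric convergence.

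\subsection{Model and Notation}

\paragraph{Markets and Equilibria}
There is a set $G=\{1,\dots,m\}$ of $m\ge2$ divisible goods, each in unit supply. Agent $i$ owns $w_{ij}\ge 0$ units of good $j$. At positive prices $p$ she spends her whole budget $b_i(p)=\sum_jw_{ij}p_j$ on a bundle of maximum utility. Let $z_j(p)$ be the total demand for good $j$ minus $1$. The prices $p$, with these bundles, form an \emph{equilibrium} if $z(p)=0$, and a \emph{$(1+\eps)$-approximate equilibrium} if $z_j(p)\le\eps$ for all $j$. Without loss of generality $1/\eps$ is an integer.

The \emph{surplus} of good $j$ is $s_j(p)=p_jz_j(p)$. For a vector $v$ and $K\subseteq G$ we write $v(K)=\sum_{j\in K}v_j$. In a WGS market with unique demands, the surplus has the following properties.
\begin{itemize}
\item[(P1)] \emph{Scaling:} $s(\lambda p)=\lambda s(p)$ for all $\lambda>0$.
\item[(P2)] \emph{Walras' law and nonnegative demand:} $\sum_js_j(p)=0$, and $s_j(p)\ge-p_j$ for all $j$.
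\item[(P3)] \emph{WGS:} if $p\le q$ and $p_j=q_j$, then $s_j(p)\le s_j(q)$.
\end{itemize}

\paragraph{Oracles}
The market is accessed only through an oracle $\AOracle(p,\mu)$, which returns a rational vector within $\mu$ of $s(p)$ in every coordinate. The errors may be adversarial. As in~\cite{BGH}, a call takes time polynomial in the input size, the bit length of $p$, and $\log(1/\mu)$.

\subsection{Results and Contribution}

Section~\ref{sec:wgs} proves the main theorem of~\cite{BGH} under the same assumptions and with a better bound on the number of rounds. The proof uses no outside result. The algorithm is that of~\cite{BGH} with slightly simpler choices of gap, grid and stopping rule, and Remark~\ref{rem:original} covers the original choices. The new step is Lemma~\ref{lem:potential}. It holds for scaling factors of any size and for gaps that are closed only approximately. Hence there is one type of round, and oracle errors enter through one additive term.

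Section~\ref{sec:spending} treats spending constraint utilities, whose demand is discontinuous. For these, \cite{BGH} uses balanced flows, a ratio graph, rounding after every round, and a final linear system built from the utilities. We instead average the demand over a short segment of prices, apply Section~\ref{sec:wgs} unchanged, and round each price once. Bei, Garg and Hoefer ask whether global tie-breaking and full-information rounding can be avoided. For centrally coordinated price updates such as theirs, Theorem~\ref{thm:spending} shows that both can.

\subsection{Related Work}

Codenotti, Pemmaraju and Varadarajan~\cite{CPV} solved WGS markets with the ellipsoid method. The t\^atonnement process of Codenotti, McCune and Varadarajan~\cite{CMV} and the auction of Garg, Husi\'c and V\'egh~\cite{GHV} are more elementary, but their running time bounds are polynomial in $1/\eps$ rather than $\log(1/\eps)$. The closest work is~\cite{BGH}, which we quote in its arXiv version. Besides the algorithm, Claim~\ref{claim:update} and the idea of bounding prices by comparison with an equilibrium come from there.

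Scaling a set of prices to reduce the Euclidean norm of the surplus goes back to Devanur, Papadimitriou, Saberi and Vazirani~\cite{DPSV}. Duan and Mehlhorn~\cite{DM} brought this method to linear exchange markets and cut the sorted list at a gap. Charging the growth of the surplus to the product of the prices is also known~\cite{BGH,DGM}, and Garg and V\'egh~\cite{GV} divide their potential by the geometric mean of the prices. The analyses in~\cite{BGH,DGM,DM,GV} all rely on the Euclidean norm and on two types of rounds. Our potential is borrowed from the theory of majorization~\cite{MOA}. Up to normalization it is Gini's mean difference, whose decrease under transfers from rich to poor is classical.

Spending constraint utilities are due to Vazirani and Devanur~\cite{Vazirani,DV}. Perturbations that remove ties are common in market algorithms, see for example~\cite{DGM}. Smoothing by averaging and rounding by continued fractions are standard tools.

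\section{WGS Exchange Markets}
\label{sec:wgs}

We make the two assumptions of~\cite{BGH}. The positive integers $D_1$ and $D_2$ are known to the algorithm and polynomial in the input size. Let $U=2^{D_1}$.

\begin{assumption}[Bounded Price]\label{asp:bounded}
Some $p^*\in[1,U]^m$ satisfies $s(p^*)=0$.
\end{assumption}

\begin{assumption}[Continuity]\label{asp:cont}
$|s_j(p)-s_j(q)|\le2^{D_2}\|p-q\|_1$ for all $j$ and all $p,q\in[1,U]^m$.
\end{assumption}

In~\cite{BGH} the second assumption is a bound of $2^{D_2}$ on the partial derivatives, which implies the form above. For a nonempty set $S\subseteq G$, let $\Update(p,x,S)$ be the result of multiplying the prices in $S$ by $x$. For $v\in\R^m$, let
\[
\gap_S(v)=\min\{v_j\mid j\in S\}-\max\bigl(\{v_j\mid j\notin S\}\cup\{0\}\bigr).
\]
Changing each entry of $v$ by at most $\mu$ changes the gap by at most $2\mu$.

\begin{algorithm}[ht]
\caption{\Alg}
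\DontPrintSemicolon
$\mu\leftarrow\eps/(100m^3)$, \ $\delta\leftarrow\mu/(m2^{D_2}U)$, \ $p\leftarrow\one=(1,\dots,1)$\;
\While{$\tilde s=\AOracle(p,\mu)$ has an entry larger than $\eps/2$}{
Sort the goods by decreasing $\tilde s_j$, and let $S$ be a nonempty prefix maximizing $\gap_S(\tilde s)$.\;
Say that $x$ \emph{passes} if $\gap_S\bigl(\AOracle(\Update(p,x,S),\mu)\bigr)>2\mu$, and \emph{fails} otherwise.\;
By bisection on $\{1,1+\delta,1+2\delta,\dots,U\}$, find $x$ such that $x$ passes and $x+\delta$ fails.\;
$p\leftarrow\Update(p,x,S)$\;
}
\Return{$p$}
\end{algorithm}

\begin{claim}\label{claim:update}
Let $p'=\Update(p,x,S)$ with $x\ge1$. Then $s_j(p')\le xs_j(p)$ for $j\in S$, and $s_j(p')\ge s_j(p)$ for $j\notin S$.
\end{claim}

\begin{proof}
Apply (P3) to $p'\le xp$ and to $p\le p'$, and use (P1).
\end{proof}

Call a price vector $p\ge\one$ \emph{safe} if every good with $p_j>1$ has $s_j(p)>0$. The initial vector is safe.

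\begin{claim}\label{claim:safe}
In a safe vector, all prices are smaller than $U$.
\end{claim}

\begin{proof}
Suppose some price is at least $U$. Among the goods with price above $1$, let $j$ maximize $\lambda=p_j/p^*_j$. Then $\lambda\ge1$, so $p\le\lambda p^*$, with equality at $j$. Hence $s_j(p)\le s_j(\lambda p^*)=0$, and $p$ is not safe.
\end{proof}

Let $T_k(p)$ be the sum of the $k$ largest entries of $s(p)$. Our \emph{potential function} is
\[
\Psi(p)=T_1(p)+\dots+T_m(p).
\]
The surpluses sum to zero, so $0\le T_k\le kT_1$, and therefore $T_1\le\Psi\le m^2T_1$.

\begin{lemma}\label{lem:potential}
Let $p'=\Update(p,x,S)$ with $x\ge1$, and let $\gamma=\gap_S(s(p))$ and $\gamma'=\gap_S(s(p'))$. If $\gamma\ge0$, then
\[
\Psi(p')\le x\Psi(p)-\gamma/2+m^2|\gamma'|.
\]
\end{lemma}

\begin{proof}
Write $s=s(p)$ and $s'=s(p')$, and fix $k$. Start from the $k$ goods with the largest $s'_j$, and exchange goods outside $S$ for goods in $S$ as long as possible. Each exchange loses at most $|\gamma'|$. We obtain a set $K$ of size $k$ with $K\subseteq S$ or $K\supseteq S$, and
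\[
T_k(p')\le s'(K)+k|\gamma'|.
\]
By Claim~\ref{claim:update} and (P2),
\begin{align}
s'(K)&\le x\,s(K)&&\text{if }K\subseteq S,\label{eq:in}\\
s'(K)=-s'(G\setminus K)&\le-s(G\setminus K)=s(K)&&\text{if }K\supseteq S.\label{eq:out}
\end{align}
Either way, $s'(K)\le xT_k(p)$.

For $k=|S|$ we have $K=S$, and both inequalities apply. Write $\gamma=\alpha-\beta$ and $\gamma'=\alpha'-\beta'$ as in the definition of the gap. The good that attains $\alpha'$ has $xs_j\ge s_j\ge\alpha\ge0$, so \eqref{eq:in} has slack at least $\alpha-\alpha'$. If $\beta'>\beta$, then some good outside $S$ has $s'_j=\beta'$ and $s_j\le\beta$, so \eqref{eq:out} always has slack at least $\beta'-\beta$. These two amounts add up to $\gamma-\gamma'$, which gives
\[
s'(S)\le xT_{|S|}(p)-(\gamma-\gamma')/2.
\]
Now sum over $k$ and use $(1+\dots+m)+\frac12\le m^2$.
\end{proof}

It remains to check that every round starts with a wide gap and ends with a narrow one.

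\begin{lemma}\label{lem:round}
A round of \Alg that starts at a safe vector $p$ finds a factor $x$, and ends at a safe vector $p'$ with $\Psi(p')\le x\left(1-\frac1{4m^3}\right)\Psi(p)$.
\end{lemma}

\begin{proof}
Let $g(y)=\gap_S(s(\Update(p,y,S)))$ be the true gap at factor $y\ge1$. If $y$ passes then $g(y)>0$, and if $y$ fails then $g(y)\le4\mu$.

Let $\sigma=T_1(p)$. The loop condition gives $\sigma>\eps/3>33m^3\mu$. The gaps of the prefixes on which $\tilde s$ is positive add up to $\max_j\tilde s_j\ge\sigma-\mu$. Hence
\[
g(1)\ge\sigma/m-3\mu>4\mu,
\]
and the factor $1$ passes.

Whenever $g(y)>0$, the vector $\Update(p,y,S)$ is safe: the surpluses in $S$ are positive, and the others have not decreased. Let $y_0=U/\max_{j\in S}p_j$. By Claim~\ref{claim:safe}, $g(y)\le0$ for all $y\ge y_0$. In particular $U$ fails. Bisection keeps a passing left end and a failing right end, so it finds $x$ without any need for monotonicity. Since $g(x)>0$, the vector $p'$ is safe and $x<y_0$.

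Let $y=\min\{x+\delta,y_0\}$, so that $g(y)\le4\mu$. The prices at factors $x$ and $y$ lie in $[1,U]^m$ and have $\ell_1$-distance at most $mU\delta$. By Assumption~\ref{asp:cont} their surpluses differ by at most $\mu$ in each coordinate, so $0<g(x)\le6\mu$. Lemma~\ref{lem:potential} now gives
\[
\Psi(p')\le x\Psi(p)-\frac{\sigma}{2m}+7m^2\mu\le x\Psi(p)-\frac{\sigma}{4m}\le\Bigl(x-\frac1{4m^3}\Bigr)\Psi(p).
\]
To put the decrease inside the factor $x$, we use one more bound. Return to the last step of the proof of Lemma~\ref{lem:potential}, with the notation used there. The slack in \eqref{eq:in} is in fact at least $x\alpha-\alpha'$. Since $\alpha'>0$ and $s'(S)>0$, dividing by $x$ gives
\[
s'(S)/x\le s(S)-(\alpha-\alpha')\qquad\text{and}\qquad s'(S)/x\le s'(S)\le s(S)-(\beta'-\beta).
\]
So the term $(\gamma-\gamma')/2$ saved at $k=|S|$ may be multiplied by $x$. As $x\ge1$, this yields $\Psi(p')/x\le\Psi(p)-\gamma/2+m^2|\gamma'|\le\Psi(p)-\sigma/(4m)\le\left(1-\frac1{4m^3}\right)\Psi(p)$.
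\end{proof}

\begin{theorem}\label{thm:wgs}
In every WGS market satisfying Assumptions~\ref{asp:bounded} and~\ref{asp:cont}, \Alg computes the prices of a $(1+\eps)$-approximate equilibrium in time polynomial in the input size and $\log(1/\eps)$. It performs $O(m^4D_1+m^3\log(1/\eps))$ rounds, each with $O(D_1+D_2+\log(m/\eps))$ queries.
\end{theorem}

\begin{proof}
By (P2) we have $T_k(\one)\le m-k$, so $\Psi(\one)\le m^2$. Let $p$ be the vector after $t$ rounds with factors $x_1,\dots,x_t$. It is safe, and each factor was applied to at least one price. Thus $x_1\cdots x_t\le\prod_jp_j\le U^m$, and Lemma~\ref{lem:round} gives
\[
\Psi(p)\le m^2U^m\exp\bigl(-t/(4m^3)\bigr).
\]
Another round starts only if $\Psi(p)\ge T_1(p)>\eps/3$, which forces $t<4m^3\ln(3m^2U^m/\eps)$.

Each round makes $O(\log(U/\delta))$ queries. All prices used in round $t$ are at most $U^2$, and their denominators divide the integer $\delta^{-t}$, so their bit lengths are polynomial. At termination $s_j(p)\le\eps/2+\mu\le\eps$ and $p_j\ge1$, so $z_j(p)\le\eps$ for all $j$.
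\end{proof}

\begin{remark}\label{rem:abstract}
Assumption~\ref{asp:bounded} was used only in Claim~\ref{claim:safe}. The proof therefore applies to any function $s$ that satisfies (P1)--(P3), Assumption~\ref{asp:cont} and the conclusion of Claim~\ref{claim:safe}. The output is a safe vector $p$ with $s_j(p)\le\eps$ for all $j$.
\end{remark}

\begin{remark}\label{rem:original}
The same proof and round bound apply to the algorithm \textsc{Alg-WGS} of~\cite{BGH}, with its acceptance test read strictly and its stopping rule also checked before the first round. That algorithm takes $\mu=\eps/(R_1m^7)$ for a large constant $R_1$. It continues while $\|\tilde s\|_2\ge\eps/(2\sqrt m)$, so $\sigma=\Omega(\eps/m^2)$. It cuts before the first entry that is at most $\mu$ or is smaller than its predecessor by a factor of more than $1+1/m$. Since $(1+1/m)^m<3$, this gives $g(1)=\Omega(\sigma/m)$. It accepts a factor if all reported surpluses in $S$ exceed both $\mu$ and those outside $S$. So accepted factors give safe vectors with $g\ge-2\mu$, and rejected ones have $g\le3\mu$. Its grid consists of fractions with numerator and denominator at most $\Delta=m2^{D_2}U/\mu$. The successor of $x\le U$ in this grid is $x+O(x/\Delta)$, so one step moves each price by $O(U/\Delta)$, and $|g(x)|=O(\mu)$ as before. Finally, $m^2\mu$ is negligible compared with $\sigma/m$.
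\end{remark}

\section{Exchange Markets with Spending Constraint Utilities}
\label{sec:spending}

Now each agent $i$ has a nonzero endowment and a finite set $E_i$ of \emph{segments}. Segment $e$ offers a good $j(e)$ at a positive integer utility rate $u_e$, and can take at most a fraction $B_e>0$ of her budget. Her rates for any one good are distinct. We write $p_e$ for $p_{j(e)}$. Agents are assumed nonsatiated, that is, $\sum_{e\in E_i}B_e\ge1$. Segments of rate zero would then never be used, and we omit them. All data are rational, with total bit length at most $L$.

A \emph{plan} $a$ consists of numbers $0\le a_e\le B_e$ with $\sum_{e\in E_i}a_e=1$ for all $i$. It is \emph{optimal} at prices $q$ if it maximizes $\sum_{e\in E_i}a_eu_e/q_e$ for every agent. The optimal plans are the possible demands. They form a convex set, and are characterized by the exchange condition
\begin{equation}\label{eq:opt}
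u_eq_{e'}\ge u_{e'}q_e\qquad\text{for all $i$ and all $e,e'\in E_i$ with $a_e>0$ and $a_{e'}<B_{e'}$.}
\end{equation}
Let $a_i(J)$ be the fraction of her budget that agent $i$ spends on the goods in $J$. The surplus under plan $a$ is $s(q,a)=(M_a-I)q$, where the matrix $(M_a)_{jk}=\sum_iw_{ik}a_i(\{j\})$ is nonnegative and has column sums $1$.

\begin{assumption}[Existence]\label{asp:exist}
The market has an equilibrium with positive prices.\footnote{The algorithm of~\cite{BGH} returns positive prices, so this is necessary for the conclusion of their Theorem~3.1. It replaces their sufficiency condition, that every set of agents who do not between them own a share of every good values a good they do not own. That condition alone does not ensure existence. Take linear utilities, let agent~1 own good~1 and half of good~2 and value only good~1, and let agent~2 own the rest and value both goods. Both prices must be positive, and then agent~1 overdemands good~1.}
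\end{assumption}

Set
\[
H=2^{4(m+L)^2},\qquad U=2H,\qquad\eps=H^{-11}.
\]
Let $f_e$ denote the money spent on segment $e$. Positive prices $q$ are equilibrium prices if and only if, for some plan $a$ and some $f$, we have \eqref{eq:opt} and
\begin{equation}\label{eq:flow}
\sum_{e\in E_i}f_e=b_i(q),\qquad\sum_{e:\,j(e)=j}f_e=q_j,\qquad0\le f_e\le B_eb_i(q)\quad(e\in E_i)
\end{equation}
for all $i$ and $j$, where the lower bound on $f_e$ is an equality if $a_e=0$ and the upper bound is an equality if $a_e=B_e$. Indeed, the plan $f_e/b_i(q)$ then inherits \eqref{eq:opt} and clears the market. Conversely, take $f_e=a_eb_i(q)$ for an equilibrium plan $a$. For fixed $a$, all these constraints are linear and homogeneous in $(q,f)$.

\begin{claim}\label{claim:lp}
\begin{itemize}
\item[(a)] Among the equilibrium price vectors $q\ge\one$, some $p^*$ minimizes $\sum_jq_j$ and has rational entries with numerators and denominators at most $H$.
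\item[(b)] Consider any system of constraints of the types in \eqref{eq:opt} and \eqref{eq:flow}. A point that violates each of them by at most $\xi$ is within $\ell_\infty$-distance $H\xi$ of a solution.
\end{itemize}
\end{claim}

\begin{proof}
There are $d\le m+L$ variables. Multiply the constraints by the product of the input denominators, which is at most $2^L$. The coefficients become integers of absolute value at most $2^{2L}$, so all subdeterminants are at most $\Lambda=d!\,2^{2Ld}$ in absolute value. Note that $2^Ld\Lambda\le H$.

For (a), only finitely many systems arise as $a$ varies. The minimum is thus attained at a vertex of one of them, with $q\ge\one$ added, and Cramer's rule applies. Part (b) is Hoffman's bound in the following form~\cite[Theorem~10.5]{Schrijver}. If an integer matrix $A$ has $d$ columns and subdeterminants at most $\Lambda$ in absolute value, then every $y$ with $Ay\le\xi\one$, where $\xi\ge0$, is within $\ell_\infty$-distance $d\Lambda\xi$ of the cone $\{y\mid Ay\le0\}$.
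\end{proof}

\subsection{The Framework}

Let $a(p)$ be the optimal plan in which every agent fills her segments in order of decreasing $u_e/p_e$, with ties broken by a fixed order. This rule is used only in the analysis. The function $s(p)=s(p,a(p))$ clearly satisfies (P1) and (P2). It also satisfies (P3): if other prices rise, no budget falls, and the set of segments that precede a given segment of good $j$ can only shrink.

To make $s$ continuous, we average it in a direction that changes every price ratio:
\[
p^\theta_j=(1-j\theta)\,p_j,\qquad\hat s(p)=\frac1\eps\int_0^\eps s(p^\theta)\,d\theta.
\]
Properties (P1)--(P3) hold for each function $p\mapsto s(p^\theta)$, and hence for $\hat s$. The next two claims verify the other two conditions of Remark~\ref{rem:abstract}.

\begin{claim}\label{claim:lip}
The function $\hat s$ satisfies Assumption~\ref{asp:cont} with $2^{D_2}=H^{16}$.
\end{claim}

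\begin{proof}
Let $p,q\in[1,U]^m$ and $h=\|p-q\|_\infty$. At prices $p^\theta$, the order of two segments for goods $j<k$ is decided by comparing $\ln(p^\theta_j/p^\theta_k)$ with a constant. This function of $\theta$ has derivative $\frac{k-j}{(1-j\theta)(1-k\theta)}\ge1$, and replacing $p$ by $q$ shifts it by at most $2h$. There are at most $L^2/2$ pairs of segments, so $a(p^\theta)=a(q^\theta)$ outside a set of $\theta$ of measure at most $L^2h$. Where the plans agree, $|s_j(p^\theta)-s_j(q^\theta)|\le mh$. Elsewhere this difference is at most $2mU$. Thus $|\hat s_j(p)-\hat s_j(q)|\le(m+2mUL^2/\eps)h\le H^{16}h$.
\end{proof}

\begin{claim}\label{claim:upper}
If $p$ is safe for $\hat s$, then $p_j\le p^*_j+2H^3\eps<U$ for all $j$.
\end{claim}

\begin{proof}
Let $\rho=1/(1-m\eps)$, and sort the goods by decreasing $p_j/p^*_j$. Let $J$ be the shortest nonempty prefix after which this ratio drops by a factor of more than $\rho$, or $J=G$ if there is none. Fix $\theta\in[0,\eps]$ and put $q=p^\theta$. Since $p/\rho\le q\le p$, there is a $\lambda>0$ such that $v=q-\lambda p^*$ is positive on $J$ and negative outside $J$.

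Let $a=a(q)$, and let $a^*$ be an equilibrium plan at $p^*$. We show that $a_i(J)\le a^*_i(J)$ for every agent. Otherwise she has segments $e,e'$ with $j(e)\in J$, $j(e')\notin J$, $a_e>a^*_e$ and $a_{e'}<a^*_{e'}$. Then \eqref{eq:opt} gives $q_e/q_{e'}\le u_e/u_{e'}\le p^*_e/p^*_{e'}$, contrary to the signs of $v$. Using $s(p^*,a^*)=0$, we get
\[
\sum_{j\in J}s_j(q)\le\sum_{j\in J}s_j(q,a^*)=(M_{a^*}v)(J)-v(J)\le0.
\]
The last step uses the signs of $v$, and that $M_{a^*}$ is nonnegative with column sums $1$.

Averaging over $\theta$ shows that some $j\in J$ has $\hat s_j(p)\le0$. As $p$ is safe, $p_j=1\le p^*_j$. By the choice of $J$, it follows that $p\le\rho^mp^*\le(1+2m^2\eps)p^*$. Finally, $m$ and all entries of $p^*$ are at most $H$.
\end{proof}

\subsection{Precision and Representation}

For a rational number $y$, at most one fraction with denominator at most $H$ lies at distance less than $1/(2H^2)$ from $y$. Call it $\Round(y)$. Continued fractions decide whether it exists, and find it, in polynomial time~\cite[Corollary~6.3a]{Schrijver}.

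\begin{lemma}\label{lem:eval}
For positive rational $p$, the vector $\hat s(p)$ can be computed to accuracy $\mu$ in polynomial time from at most $m^2$ demand queries of accuracy $\mu$, however the agents break ties.
\end{lemma}

\begin{proof}
Suppose that at prices $p^\theta$ some agent has a tie between segments for goods $j<k$. Then $r=p^\theta_j/p^\theta_k$ is a ratio of two rates, and $|r-p_j/p_k|\le rm\eps<1/(2H^2)$. So $r=\Round(p_j/p_k)$, and $\theta$ is the unique solution of $(1-j\theta)p_j=r(1-k\theta)p_k$. From $p$ and $H$ alone we can therefore list at most $\binom m2$ values of $\theta$ outside which there are no ties. They cut $[0,\eps]$ into at most $m^2$ intervals. Inside each interval the optimal plan is unique and constant, so $s(p^\theta)$ is affine in $\theta$. We query the midpoints and weight the answers by the relative lengths of the intervals.
\end{proof}

\begin{lemma}\label{lem:exact}
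If $p$ is safe for $\hat s$ and $\hat s_j(p)\le\eps$ for all $j$, then $\Round(p_j)=p^*_j$ for all $j$.
\end{lemma}

\begin{proof}
By (P2) we have $|\hat s_j(p)|\le m\eps$, and by Claim~\ref{claim:upper} we have $\|p-p^\theta\|_\infty\le2H^2\eps$ for $\theta\in[0,\eps]$. Let $\bar a$ be the average of the plans $a(p^\theta)$. Then $s(p,\bar a)$ is the average of $s(p,a(p^\theta))$, so $|s_j(p,\bar a)|\le m\eps+2mH^2\eps\le H^4\eps$.

Consider the system consisting of \eqref{eq:flow} for $\bar a$ and \eqref{eq:opt} for each of the finitely many plans $a(p^\theta)$. By these estimates, the point with prices $p$ and $f_e=\bar a_eb_i(p)$ violates each constraint by at most $H^4\eps$. Claim~\ref{claim:lp}(b) gives a solution whose prices $q$ satisfy $\|q-p\|_\infty\le\zeta$, where $\zeta=H^5\eps$. In particular $q\ge(1-\zeta)\one>0$. Every $a(p^\theta)$ is optimal at $q$, hence so is $\bar a$, and $q$ is an equilibrium price vector.

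So is $q/(1-\zeta)\ge\one$. The minimality of $p^*$ yields $(1-\zeta)\sum_jp^*_j\le\sum_jp_j+m\zeta$, and thus $\sum_j(p^*_j-p_j)\le2H^7\eps$. Each term of this sum is at least $-2H^3\eps$ by Claim~\ref{claim:upper}. Hence $|p^*_j-p_j|\le H^8\eps<1/(2H^2)$.
\end{proof}

\begin{theorem}\label{thm:spending}
In every spending constraint exchange market satisfying Assumption~\ref{asp:exist}, exact equilibrium prices can be computed in time polynomial in $m$ and $L$. The algorithm needs only $m$, $L$ and an aggregate demand oracle with arbitrary tie-breaking.
\end{theorem}

\begin{proof}
Run \Alg on $\hat s$, answering its queries by Lemma~\ref{lem:eval}, and apply $\Round$ to each final price. By Claims~\ref{claim:lip} and~\ref{claim:upper}, Remark~\ref{rem:abstract} applies with $D_1$, $D_2$ and $\log(1/\eps)$ all in $O((m+L)^2)$. By Lemma~\ref{lem:exact} the result is $p^*$. If the market is given explicitly, the oracle is implemented by sorting the segments.
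\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BGH}
X.~Bei, J.~Garg, and M.~Hoefer.
Ascending-price algorithms for unknown markets.
\emph{ACM Trans. Algorithms}, 15(3), 2019. arXiv:1507.04925.

\bibitem{CMV}
B.~Codenotti, B.~McCune, and K.~Varadarajan.
Market equilibrium via the excess demand function.
In \emph{Proc. STOC}, 2005.

\bibitem{CPV}
B.~Codenotti, S.~Pemmaraju, and K.~Varadarajan.
On the polynomial time computation of equilibria for certain exchange economies.
In \emph{Proc. SODA}, 2005.

\bibitem{DPSV}
N.~Devanur, C.~Papadimitriou, A.~Saberi, and V.~Vazirani.
Market equilibrium via a primal--dual algorithm for a convex program.
\emph{J. ACM}, 55(5), 2008.

\bibitem{DV}
N.~Devanur and V.~Vazirani.
The spending constraint model for market equilibrium: Algorithmic, existence and uniqueness results.
In \emph{Proc. STOC}, 2004.

\bibitem{DGM}
R.~Duan, J.~Garg, and K.~Mehlhorn.
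An improved combinatorial polynomial algorithm for the linear Arrow-Debreu market.
In \emph{Proc. SODA}, 2016. arXiv:1510.02694.

\bibitem{DM}
R.~Duan and K.~Mehlhorn.
A combinatorial polynomial algorithm for the linear Arrow-Debreu market.
\emph{Inf. Comput.}, 243:112--132, 2015.

\bibitem{GHV}
J.~Garg, E.~Husi\'c, and L.~V\'egh.
Auction algorithms for market equilibrium with weak gross substitute demands.
arXiv:1908.07948.

\bibitem{GV}
J.~Garg and L.~V\'egh.
A strongly polynomial algorithm for linear exchange markets.
\emph{Oper. Res.}, 71(2):487--505, 2023.

\bibitem{MOA}
A.~Marshall, I.~Olkin, and B.~Arnold.
\emph{Inequalities: Theory of Majorization and Its Applications}.
Springer, 2nd edition, 2011.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{Vazirani}
V.~Vazirani.
Spending constraint utilities with applications to the Adwords market.
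\emph{Math. Oper. Res.}, 35(2):458--478, 2010.

\end{thebibliography}

\end{document}
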